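\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Q}{\dot{\mathbb{Q}}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\sucm}{\mathrm{suc}}
\newcommand{\SRP}{\mathrm{SRP}}
\newcommand{\diab}{\diamondsuit(\mathbb B)}
\newcommand{\iteration}{\langle \PP_\alpha,\Q_\beta\mid\alpha\leq\gamma,\ \beta<\gamma\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Short Proof of the Iteration Theorem for $\omega_1$-preserving Forcings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
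\maketitle

\begin{abstract}
Lietz showed that a nice iteration of $\omega_1$-preserving forcings preserves $\omega_1$ if $\SRP$ is forced along the way and no iterand destroys an old stationary set. More generally, he showed this for the preservation of a witness of $\diab$. We give a short proof of the general theorem. It is a fusion of semigeneric conditions in which the last coordinate of each condition is provisional.
\end{abstract}

\section{Introduction}

The difficulty in an infinite forcing construction usually lies at its limit stages. Each single step may preserve $\omega_1$ while the limit collapses it, and an iteration theorem gives conditions under which this does not happen. This note concerns a theorem of Lietz which allows the iterands to destroy stationary subsets of $\omega_1$. We first recall its background.

\subsection{Iterations of Proper and Semiproper Forcings}

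Solovay and Tennenbaum \cite{ST} proved that the countable chain condition survives finite support iteration. Shelah \cite{Shelah} did the same for properness with countable support and for semiproperness with revised countable support. Miyamoto's nice iterations \cite{Miyamoto} are another way to iterate semiproper forcings; see \cite{FS,Sakai} for later uses of them. All these forcings preserve stationary subsets of $\omega_1$. That property alone is too weak: Shelah \cite{Shelah} found an iteration of length $\omega$ of stationary set preserving forcings which collapses $\omega_1$.

\subsection{Iterations of $\omega_1$-Preserving Forcings}

A second obstacle appears once stationary sets may be destroyed. If we split $\omega_1$ into countably many stationary pieces and destroy the $n$th piece at stage $n$, then $\omega_1$ cannot survive. Lietz removes the first obstacle by a reflection principle, and the second by letting each iterand destroy only new sets.

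\begin{thm}[Lietz, {\cite[Theorem 1.11]{Lietz}}]\label{special}
Let $\iteration$ be a nice iteration of $\omega_1$-preserving forcings. Assume that $\PP_{\alpha+2}$ forces $\SRP$ whenever $\alpha+2<\gamma$, and that each $\Q_\alpha$ is forced to preserve those stationary sets which lie in $\bigcup_{\eta<\alpha}V[\dot G_\eta]$. Then $\PP_\gamma$ preserves $\omega_1$. Moreover, for $\eta<\gamma$, a subset of $\omega_1$ in $V[G_\eta]$ which is stationary in $V[G_{\eta+1}]$ is stationary in $V[G_\gamma]$.
\end{thm}

Here $\SRP$ is Todor\v{c}evi\'c's Strong Reflection Principle (Definition \ref{srp}). The general form \cite[Theorem 4.1]{Lietz} preserves a witness $f$ of $\diab$. It is the iteration theorem used in \cite{LietzDense} to force that the nonstationary ideal is $\omega_1$-dense. We prove the general form as Theorem \ref{main}. There $\SRP$ is needed only cofinally often below each limit stage, and the ``moreover'' clause is obtained for arbitrary $f$.

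\subsection{The Present Proof}

The proof in \cite{Lietz}, which is the only one we know of, develops respectful forcings and $f$-ideals. It then builds a fusion structure together with names for models, ideals and enumerations of dense sets, and it ends by analyzing a direct limit of generic extensions of the collapsed models. Three changes let us do without all of this.

\begin{enumerate}
\item We keep a semigeneric condition in $\PP_{\alpha+1}$ but commit only to its restriction to $\alpha$. The spare coordinate replaces the ideals, and all models carried through the construction now lie in $V$.
\item We meet one fixed countable list of requirements, coming from a supposed counterexample. So we neither enumerate the dense sets of the growing models nor take the union of these models.
\item A condition in a nice limit belongs to the generic filter exactly if that filter meets countably many sets of shorter conditions. Meeting these sets is one more density requirement. This replaces fusion structures and Miyamoto's relation $\angle$ between nested antichains.
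\end{enumerate}

Several ideas are taken from earlier work. Looking one step ahead, and adjoining a new condition to the current model, both come from \cite{Lietz}. Lemma \ref{dichotomy} is a special case of \cite[Lemma 4.10]{Lietz}, and we follow the proof given there. That proof is related to the fact that stationary set preserving forcings are semiproper under Martin's Maximum \cite{FMS}. Fusion along a tree of conditions is Miyamoto's method. No result of \cite{Lietz} is assumed. Beyond standard facts on iterated forcing, we quote only the existence of mixtures (Fact \ref{mixture}).

\section{Notation}

The symbol $\omega_1$ always denotes $\omega_1^V$, and $\lambda,\theta,\chi$ are regular cardinals ${\geq}\,\omega_2$. We put $\delta^X=X\cap\omega_1$ and write $X\sqsubseteq Y$ if $X\subseteq Y$ and $\delta^X=\delta^Y$. If $\RR\in X\prec H_\theta$ and $G$ is $\RR$-generic, then $X\cup\{G\}\subseteq X[G]\prec H_\theta^{V[G]}$.

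A \emph{chain in} $H_\lambda$ is a continuous sequence $\vec Y=\langle Y_\xi\mid\xi<\omega_1\rangle$ of countable elementary substructures of $H_\lambda$ with $Y_\xi\in Y_{\xi+1}$ for all $\xi$. Then $\xi\subseteq Y_\xi$, and therefore
\begin{equation}\label{chain}
\text{if }\vec Y\in Z\prec H_\chi,\ Z\text{ is countable and }\xi=\delta^Z,\text{ then }Y_\xi\sqsubseteq Z.
\end{equation}

\begin{defn}[Todor\v{c}evi\'c]\label{srp}
$\SRP$ says that for all $\lambda$, all $x\in H_\lambda$ and all $\mathcal S\subseteq[H_\lambda]^\omega$ there is a chain $\vec Y$ in $H_\lambda$ with $x\in Y_0$ such that, for every $\xi$, if $Y_\xi\sqsubseteq Y$ for some $Y\in\mathcal S$ then $Y_\xi\in\mathcal S$.
\end{defn}

As in \cite{Miyamoto}, the iterands and stages of an iteration are separative preorders with a largest element. A condition $s\in\PP_\alpha$ is a sequence of length $\lh(s)=\alpha$. Let $\alpha\leq\beta$ and $p\in\PP_\beta$. We say that $p$ \emph{extends} $s$ if $p\res\alpha\leq s$. If $s\leq p\res\alpha$, then $s^\frown p\res[\alpha,\beta)$ is a condition below $p$. For a $\PP_\beta$-generic $G$ we let $G_\alpha$ be its restriction to $\PP_\alpha$, and we write $s\in G$ for $s\in G_\alpha$. The filters generic over $V[G_\alpha]$ for
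\[
\PP_\beta/G_\alpha=\{p\in\PP_\beta\mid p\res\alpha\in G_\alpha\}
\]
are exactly the $\PP_\beta$-generic filters $H$ over $V$ with $H_\alpha=G_\alpha$.

\section{$\diab$ and Nice Iterations}

\subsection{$f$-Stationary Sets}

Fix a nonempty forcing $\BB\subseteq\omega_1$ and a function $f$ on $\omega_1$ such that each $f(\xi)$ is a possibly empty filter on $\BB\cap\xi$. The following notions are from \cite{Lietz} and go back to Woodin \cite[Section 6.2]{Woodin}.

\begin{defn}
\begin{enumerate}[label=$(\roman*)$]
\item A countable $X\prec H_\theta$ with $f,\BB\in X$ is \emph{$f$-slim} if $f(\delta^X)$ meets every dense subset of $\BB$ which belongs to $X$.
\item $S\subseteq\omega_1$ is \emph{$f$-stationary} if, for all $\theta$, every club in $[H_\theta]^\omega$ contains an $f$-slim $X$ with $\delta^X\in S$.
\item $f$ \emph{witnesses} $\diab$ if $S^f_c=\{\xi\mid c\in f(\xi)\}$ is $f$-stationary for all $c\in\BB$. A forcing \emph{preserves} $f$ if it forces that $f$ witnesses $\diab$.
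\item Let $f,\BB,\RR\in X\prec H_\theta$ with $X$ countable. A condition in $\RR$ is \emph{$(X,f)$-semigeneric} if it forces that $X\sqsubseteq X[\dot G]$ and that $X[\dot G]$ is $f$-slim.
\end{enumerate}
\end{defn}

Clause $(i)$ says that $f(\delta^X)$ is generic over the transitive collapse of $X$. Among models containing $f$ and $\BB$, slimness passes downwards along $\sqsubseteq$. In an extension which collapses $\omega_1$, no set counts as $f$-stationary.

A \emph{test} is a pair $(g,\langle D_i\mid i<\omega_1\rangle)$ where $g\colon\omega_1\to\omega_1$ and each $D_i$ is dense in $\BB$. An infinite ordinal $\delta<\omega_1$ \emph{passes} it if
\[
g(i)<\delta\quad\text{and}\quad f(\delta)\cap D_i\neq\emptyset\qquad\text{for all }i<\delta.
\]
The next lemma is a form of \cite[Proposition 3.7]{Lietz}.

\begin{lemm}\label{tests}
Let $S\subseteq\omega_1$.
\begin{enumerate}[label=$(\alph*)$]
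\item $S$ is $f$-stationary iff every test is passed by an element of $S$.
\item If $X$ is $f$-slim and $\delta^X\in S\in X$, then $S$ is $f$-stationary.
\end{enumerate}
\end{lemm}

\begin{proof}
If $X$ is $f$-slim, then $\delta^X$ passes every test in $X$. This gives the forward direction of $(a)$. It also shows that $(a)$ implies $(b)$, because a test passed by no element of $S$ could be found in $X$.

For the converse in $(a)$, let $\mathcal C\subseteq[H_\theta]^\omega$ be club. Take a chain $\vec Y$ of members of $\mathcal C$ with $f,\BB\in Y_0$, and let $\langle D_i\mid i<\omega_1\rangle$ list the dense subsets of $\BB$ in $\bigcup_\xi Y_\xi$. For all $\xi$ in some club $C$, we have $\delta^{Y_\xi}=\xi$ and every dense set in $Y_\xi$ is listed before $\xi$. Put $g(i)=\min(C\setminus(i+1))$. If $\delta\in S$ passes $(g,\vec D)$, then $\delta\in C$, so $Y_\delta$ is $f$-slim and $\delta^{Y_\delta}\in S$.
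\end{proof}

Part $(a)$ also holds in an extension which collapses $\omega_1$, since no ordinal passes a test in which $g$ maps $\omega$ onto $\omega_1$.

\begin{lemm}\label{start}
Let $\vec Y$ be a chain in $H_\lambda$ with $f,\BB,\RR\in Y_0$. Let $G$ be $\RR$-generic and let $S$ be $f$-stationary in $V[G]$. Then there is $\xi\in S$ such that $\delta^{Y_\xi}=\xi$ and $G$ contains a $(Y_\xi,f)$-semigeneric condition.
\end{lemm}

\begin{proof}
In $V[G]$, take a large $\chi$ and an $f$-slim $Z\prec H_\chi$ with $\vec Y,G\in Z$ and $\xi=\delta^Z\in S$. By \eqref{chain} and since $G\in Z$, we have $Y_\xi\sqsubseteq Y_\xi[G]\sqsubseteq Z$. So $Y_\xi[G]$ is $f$-slim, and some condition in $G$ forces all that is required.
\end{proof}

\subsection{Nice Iterations}

We recall the definitions of \cite{Miyamoto}. Let $\gamma$ be a limit ordinal and suppose that $\PP_\alpha$ is defined for $\alpha<\gamma$.

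A \emph{nested antichain} $T$ consists of levels $T_n\subseteq\bigcup_{\alpha<\gamma}\PP_\alpha$ for $n<\omega$, and of a set $\sucm^n(s)$ of successors for each node $s\in T_n$. The level $T_0$ has one element, the root, and $T_{n+1}=\bigcup_{s\in T_n}\sucm^n(s)$. Successors of $s$ have length at least $\lh(s)$, and $t\mapsto t\res\lh(s)$ maps $\sucm^n(s)$ bijectively onto a maximal antichain below $s$.

A generic filter which contains a node contains its predecessor. By induction on $n$, it contains at most one node of $T_n$. So if it meets infinitely many levels, then it meets all of them, and the nodes it contains form a branch.

An element $p$ of the inverse limit is a \emph{mixture} of $T$ if, for every $\xi<\gamma$, the condition $p\res\xi$ forces the following, with equality understood up to equivalence in the preorder $\Q_\xi$.
\begin{enumerate}[label=$(M.\roman*)$]
\item\label{M1} $p(\xi)=t(\xi)$ whenever $\xi<\lh(t)$, $t\res\xi\in\dot G_\xi$, and $t$ is the root or a successor of a node of length at most $\xi$.
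\item\label{M2} $p(\xi)=1$ if $\dot G_\xi$ contains a branch of $T$ whose nodes all have length at most $\xi$.
\end{enumerate}
An iteration is \emph{nice} if $\PP_{\alpha+1}\cong\PP_\alpha\ast\Q_\alpha$ for all $\alpha$, and each limit stage consists of the mixtures of nested antichains, ordered as in the inverse limit.

\begin{fact}[Miyamoto, \cite{Miyamoto}]\label{mixture}
In a nice iteration of limit length $\gamma$, every nested antichain has a mixture in $\PP_\gamma$.
\end{fact}

We need one more property, which is implicit in Miyamoto's work.

\begin{lemm}\label{levels}
Let $p\in\PP_\gamma$ be a mixture of $T$ and let $G$ be $\PP_\gamma$-generic. Then $p\in G$ iff $G$ meets every level of $T$.
\end{lemm}

\begin{proof}
Membership in $G$ can be checked by induction along the coordinates. Indeed, suppose that $r$ has limit length $\beta$ and that $r'\in G_\beta$ forces $r\res\xi\in\dot G$ for all $\xi<\beta$. By separativity $r'\res\xi\leq r\res\xi$ for all $\xi<\beta$, so $r'\leq r$ and $r\in G$.

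Suppose $p\in G$. Let $t$ be the root or, if $s\in T_n\cap G$ has been found, the successor of $s$ with $t\res\lh(s)\in G$. By \ref{M1} and induction, $t\res\xi\in G$ for all $\xi\leq\lh(t)$. Hence $G$ meets every level.

Conversely, suppose that $G$ contains a branch $\langle t_n\mid n<\omega\rangle$ and that $p\res\xi\in G$. If there is a least $n$ with $\xi<\lh(t_n)$, then $p(\xi)=t_n(\xi)$ in $V[G_\xi]$ by \ref{M1}. Otherwise the branch is definable from $G_\xi$, and $p(\xi)=1$ by \ref{M2}. In both cases $p\res(\xi+1)\in G$. By induction, $p\in G$.
\end{proof}

\section{The Iteration Theorem}

\begin{thm}\label{main}
Let $f$ witness $\diab$, and let $\iteration$ be a nice iteration whose first iterand preserves $f$. Assume that
\begin{enumerate}[label=$(\PP.\roman*)$]
\item\label{P1} $\Gamma=\{\alpha<\gamma\mid{\forces_{\PP_\alpha}\SRP}\}$ is cofinal in every limit ordinal ${\leq}\,\gamma$, and
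\item\label{P2} for all $\alpha<\gamma$, $\PP_\alpha$ forces that $\Q_\alpha$ preserves those $f$-stationary sets which lie in $\bigcup_{\eta<\alpha}V[\dot G_\eta]$.
\end{enumerate}
Then $\PP_\gamma$ preserves $f$. Moreover:
\begin{enumerate}[label=$(\ast)_\gamma$]
\item If $G$ is $\PP_\gamma$-generic, $\eta<\gamma$, and $S\in V[G_\eta]$ is $f$-stationary in $V[G_{\eta+1}]$, then $S$ is $f$-stationary in $V[G]$.
\end{enumerate}
\end{thm}

In \cite[Theorem 4.1]{Lietz} all iterands preserve $f$, \ref{P2} holds, and $\PP_{\alpha+2}$ forces $\SRP$ for all $\alpha+2\leq\gamma$. So Theorem \ref{main} contains that result. For Theorem \ref{special}, take $\BB=\{0\}$ and $f(\xi)=\{0\}$ for $\xi>0$. Then $f$-stationary means stationary.

Let us describe the idea. We want to build longer and longer semigeneric conditions compatible with a given $p$. An $(X,f)$-semigeneric condition in $\PP_\alpha$ may be a dead end, as $p(\alpha)$ may destroy a set in $X[G_\alpha]$ which contains $\delta^X$. We therefore hold a semigeneric condition $a\in\PP_{\alpha+1}$. Its last coordinate certifies that all such sets can survive $\Q_\alpha$. If they do, then they are old and survive the later stages too. From this, $\SRP$ in $V[G_\alpha]$ produces a longer semigeneric condition. The new condition may disagree with $a$ at $\alpha$, which is why we commit only to $a\res\alpha$.

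The next lemma is the only place where $\SRP$ is used.

\begin{lemm}\label{dichotomy}
Assume $\SRP$. Let $\RR$ preserve $\omega_1$, let $r\in\RR$, and let $\theta$ be sufficiently large. Suppose that $X\prec H_\theta$ is countable with $f,\BB,\RR,r\in X$, and that $r$ has no $(X,f)$-semigeneric extension. Then there is $S\in X$ with $\delta^X\in S\subseteq\omega_1$ such that $r$ forces that $S$ is not $f$-stationary.
\end{lemm}

\begin{proof}
Let $\lambda\geq\omega_2$ be the least regular cardinal with $\RR\in H_\lambda$. That $\theta$ is sufficiently large means $H_\lambda\in H_\theta$, so $H_\lambda\in X$. Let $\mathcal S\in X$ be the set of all countable $Y\prec H_\lambda$ with $f,\BB,\RR\in Y$ such that $r$ has no $(Y,f)$-semigeneric extension.

For any name $\tau\in X$, the name $\{(\check\xi,q)\mid\xi<\omega_1,\ q\forces\check\xi\in\tau\}$ lies in $X\cap H_\lambda$. So $X[G]$ and $(X\cap H_\lambda)[G]$ always contain the same subsets of $\omega_1$. In particular they contain the same countable ordinals and the same dense subsets of $\BB$. It follows that $X\cap H_\lambda\in\mathcal S$.

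By elementarity there is a chain $\vec Y\in X$ which witnesses $\SRP$ for $\mathcal S$ and has $f,\BB,\RR\in Y_0$. Put $S=\{\xi\mid Y_\xi\in\mathcal S\}\in X$. By \eqref{chain} we have $Y_{\delta^X}\sqsubseteq X\cap H_\lambda\in\mathcal S$, so $\delta^X\in S$. If $S$ were $f$-stationary in some $V[G]$ with $r\in G$, then Lemma \ref{start} would give $\xi\in S$ and a $(Y_\xi,f)$-semigeneric extension of $r$. This contradicts $Y_\xi\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove $(\ast)_\gamma$ by induction on $\gamma$. Applied to $\eta=0$ and the sets $S^f_c$, it shows that $\PP_\gamma$ preserves $f$, and hence $\omega_1$. The case $\gamma=0$ is trivial. If $\gamma=\beta+1$, there is nothing to prove for $\eta=\beta$, and for $\eta<\beta$ we apply $(\ast)_\beta$ and then \ref{P2}.

So let $\gamma$ be a limit, assume $(\ast)_\beta$ for all $\beta<\gamma$, and suppose that $(\ast)_\gamma$ fails. By Lemma \ref{tests}$(a)$ there are $\eta<\gamma$, a $\PP_\eta$-name $\dot S$, $\PP_\gamma$-names $\dot g$ and $\dot D_i$ for $i<\omega_1$, and a condition $p_0\in\PP_\gamma$ which forces:
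\begin{equation}\label{bad}
\begin{gathered}
\dot S\text{ is }f\text{-stationary in }V[\dot G_{\eta+1}],\text{ and }(\dot g,\langle\dot D_i\mid i<\omega_1\rangle)\text{ is a test}\\
\text{which no element of }\dot S\text{ passes.}
\end{gathered}
\end{equation}
For each $p\in\PP_\gamma$ fix a nested antichain $T^p$ of which $p$ is a mixture. Take $\theta$ so large that $H_\theta$ contains all these objects and that $\theta$ is sufficiently large for every $\PP_\beta/G_\alpha$ in $V[G_\alpha]$. A \emph{model} is a countable $X\prec H_\theta$ in $V$ which contains $f$, $\BB$, the iteration, $\Gamma$, the map $p\mapsto T^p$, $p_0$, $\dot g$ and $\langle\dot D_i\mid i<\omega_1\rangle$.

Call a triple $(X,p,a)$ \emph{good at} $\alpha<\gamma$ if $X$ is a model, $\alpha\in X$, $p\in\PP_\gamma\cap X$, and $a\in\PP_{\alpha+1}$ is $(X,f)$-semigeneric with $a\leq p\res(\alpha+1)$. We show first how to lengthen $a$, and then how to strengthen $p$.

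\begin{claim}\label{lengthen}
Let $(X,p,a)$ be good at $\alpha\in\Gamma$, and let $\beta\in X$ with $\alpha\leq\beta<\gamma$. Then there is $b$ such that $(X,p,b)$ is good at $\beta$ and $b\res\alpha\leq a\res\alpha$.
\end{claim}

\begin{proof}
Put $r=p\res(\beta+1)$. As $a\leq r\res(\alpha+1)$, there is a $\PP_{\beta+1}$-generic $G$ containing both $a$ and $r$. Then $X\sqsubseteq X[G_\alpha]\sqsubseteq X[G_{\alpha+1}]$, and the last of these is $f$-slim. Suppose that $S\in X[G_\alpha]$ and $\delta^X\in S\subseteq\omega_1$. By Lemma \ref{tests}$(b)$, $S$ is $f$-stationary in $V[G_{\alpha+1}]$. By $(\ast)_{\beta+1}$, it is $f$-stationary in $V[G]$.

Now consider $\RR=\PP_{\beta+1}/G_\alpha$ in $V[G_\alpha]$, where $\SRP$ holds. This forcing preserves $\omega_1$ by the induction hypothesis, and we have just seen that $r$ does not force any such $S$ to be non-$f$-stationary. By Lemma \ref{dichotomy}, $r$ has an $(X[G_\alpha],f)$-semigeneric extension in $\RR$. Let $H$ be $\RR$-generic over $V[G_\alpha]$ and contain this extension.

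Then $H$ is $\PP_{\beta+1}$-generic over $V$ and contains $r$ and $a\res\alpha$. Also $X\sqsubseteq X[H]\sqsubseteq X[G_\alpha][H]$, so $X[H]$ is $f$-slim. Choose $b\in H$ which extends $r$ and $a\res\alpha$ and forces that $X\sqsubseteq X[\dot G]$ and that $X[\dot G]$ is $f$-slim.
\end{proof}

\begin{claim}\label{strengthen}
Let $(X,p,a)$ be good at $\alpha$, and let $E\in X$ be a dense subset of the product $\BB\times\{p'\in\PP_\gamma\mid p'\leq p\}$. Then there is a triple $(X',p',a')$, good at $\alpha$, such that $X\sqsubseteq X'$, $a'\leq a$, and $(c,p')\in E$ for some $c\in f(\delta^X)$.
\end{claim}

\begin{proof}
Let $G$ be $\PP_{\alpha+1}$-generic with $a\in G$, and put
\[
D=\{c\mid\exists p'\ ((c,p')\in E\text{ and }p'\res(\alpha+1)\in G)\}\in X[G].
\]
For any $c_0\in\BB$, the conditions $p'$ with $(c,p')\in E$ for some $c\leq_\BB c_0$ are dense below $p$. Their restrictions are then dense below $p\res(\alpha+1)\in G$. So $D$ is dense in $\BB$. As $X[G]$ is $f$-slim, there is $c\in D\cap f(\delta^X)$. Since $c\in\delta^X\subseteq X$, there is a witness $p'\in X[G]$ for $c\in D$. Let
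\[
X'=\{F(p')\mid F\in X\text{ is a function with domain }\PP_\gamma\}.
\]
This set lies in $V$ and includes $X\cup\{p'\}$. It is elementary in $H_\theta$ by the Tarski--Vaught criterion, since witnesses to a formula can be chosen by a function on $\PP_\gamma$ lying in $X$. From $p'\in X[G]$ we get $X\subseteq X'\subseteq X[G]$. Hence $X\sqsubseteq X'$ and $X'[G]=X[G]$. Choose $a'\in G$ below $a$ and $p'\res(\alpha+1)$ which forces $X'[\dot G]=X[\dot G]$.
\end{proof}

We now set up the fusion. Fix $\alpha_0\in\Gamma$ with $\eta\leq\alpha_0$, a chain $\vec Y$ of models with $\alpha_0\in Y_0$, and a $\PP_{\alpha_0+1}$-generic filter containing $p_0\res(\alpha_0+1)$. By \eqref{bad} and $(\ast)_{\alpha_0+1}$, the value of $\dot S$ is $f$-stationary in the extension. So Lemma \ref{start} gives a model $X_0$ and a condition $a_0$ such that, with $\delta=\delta^{X_0}$,
\[
(X_0,p_0,a_0)\text{ is good at }\alpha_0\qquad\text{and}\qquad a_0\res\alpha_0\forces\check\delta\in\dot S.
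\]
Back in $V$, enumerate $\delta$ as $\{i_n\mid n<\omega\}$.

A \emph{position of rank} $n$ is a tuple $(X,p_0,\dots,p_n,a)$ such that $\delta^X=\delta$, the conditions $p_0\geq\dots\geq p_n$ lie in $X$, and $(X,p_n,a)$ is good at some $\alpha\in\Gamma$. Its \emph{stem} is $a\res\alpha$. A \emph{successor} of this position is a position $(X',p_0,\dots,p_n,p_{n+1},b)$ such that
\begin{enumerate}[label=$(F.\roman*)$]
\item\label{F1} the new stem extends the old stem,
\item\label{F2} for each $m\leq n$, the new stem extends a node on level $n$ of $T^{p_m}$, and
\item\label{F3} $p_{n+1}$ forces that $\dot g(i_n)<\delta$ and $f(\delta)\cap\dot D_{i_n}\neq\emptyset$.
\end{enumerate}

\begin{claim}\label{successor}
Every position has a successor.
\end{claim}

\begin{proof}
Let $(X,p_0,\dots,p_n,a)$ and $\alpha$ be as above. Let $E$ be the set of pairs $(c,p')$ with $p'\leq p_n$ such that $p'$ decides $\dot g(i_n)$, forces $c\in\dot D_{i_n}$, and extends a node on level $n$ of $T^{p_m}$ for each $m\leq n$. Then $E\in X$. By Lemma \ref{levels}, $p_n$ forces that $\dot G$ meets these finitely many levels, so $E$ is dense.

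Apply Claim \ref{strengthen} to get $(X',p_{n+1},a')$. The value which $p_{n+1}$ gives to $\dot g(i_n)$ lies in $X'\cap\omega_1=\delta$, so \ref{F3} holds. By \ref{P1} and elementarity, there is $\beta\in\Gamma\cap X'$ above $\alpha$ such that $p_{n+1}\res\beta$ already extends the nodes in question. Claim \ref{lengthen} gives $b$ such that $(X',p_{n+1},b)$ is good at $\beta$ and $b\res\alpha\leq a'\res\alpha\leq a\res\alpha$. This is \ref{F1}, and \ref{F2} holds since $b\res\beta\leq p_{n+1}\res\beta$.
\end{proof}

We build a nested antichain $T$ in which each node of $T_n$ is the stem of a position of rank $n$, called its label. The root is $a_0\res\alpha_0$, with label $(X_0,p_0,a_0)$. Suppose that $s\in T_n$ has label $(X,p_0,\dots,p_n,a)$, and let $\alpha=\lh(s)$. For any $s'\leq s$, replacing $a$ by $s'^\frown a(\alpha)$ gives a position with stem $s'$. A successor of that position is also a successor of the label of $s$. So by Claim \ref{successor}, the restrictions to $\alpha$ of stems of successors of the label of $s$ are dense below $s$. Choose a maximal antichain of such restrictions, and one successor for each of its elements. These successors are the new labels, and their stems form $\sucm^n(s)$. No node of $T_{n+1}$ receives two labels, as distinct nodes of $T_n$ have no common extension.

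By Fact \ref{mixture}, $T$ has a mixture in $\PP_\gamma$. Let $G$ be a generic filter containing it. By Lemma \ref{levels}, $G$ contains a branch of $T$, and the labels along this branch determine a sequence $\langle p_m\mid m<\omega\rangle$. By \ref{F2}, $G$ meets level $n$ of $T^{p_m}$ for all $n\geq m$, so it meets every level of $T^{p_m}$. By Lemma \ref{levels} again, $p_m\in G$ for every $m$.

Now \ref{F3} shows that $\delta$ passes the test $(\dot g^G,\langle\dot D_i^G\mid i<\omega_1\rangle)$. The root of $T$ lies in $G$, so $\delta\in\dot S^{G_\eta}$. As $p_0\in G$, this contradicts \eqref{bad}.
\end{proof}

\end{document}
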